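\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cJ{\mathcal J}\def\cK{\mathcal K}\def\cP{\mathcal P}
\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cX{\mathcal X}
\def\eq{\mathbf e_q}\def\va{\mathbf a}\def\vb{\mathbf b}

\begin{document}

\title[Kloosterman sums and modular inverses]{Bilinear Forms with Kloosterman
Sums and the Energy of Modular Inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every modulus $q$, we improve Shparlinski's bound on bilinear forms with
Kloosterman sums in which one variable runs over an interval and the other over
an arbitrary set. When both have size $q^{1/2}$, the saving rises from
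$q^{1/16}$ to $q^{3/40}$. The main step is a new bound on the additive energy of
the inverses modulo $q$ of the integers up to $K$. It improves Heath-Brown's
bound of 1978 for $q^{1/3}<K<q^{3/5}$, and replaces $K^{5/2}$ by $K^{12/5}$ at
$K=q^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Write $\Z_q$ for the ring of residues modulo $q$, $\Z_q^*$ for its units,
$\bar x$ for the inverse of $x$, and $\eq(z)=\exp(2\pi iz/q)$. We consider the
Kloosterman sums and their weighted averages
$$
\cK_q(m,n)=\sum_{x\in\Z_q^*}\eq(mx+n\bar x),\qquad
\cS_q(\cA;\cJ)=\sum_{m\in\Z_q^*}\sum_{n\in\cJ}\alpha_m\cK_q(m,n),
$$
where $\cJ\subseteq[1,q-1]$ is an interval of $N$ integers and
$\cA=\{\alpha_m\}$ are arbitrary complex weights. Such sums occur in the study
of moments of $L$-functions~\cite{BFKMM}. The critical case is that of bounded
weights supported on $M$ residues, with $M$ and $N$ both near $q^{1/2}$.

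Shparlinski~\cite{Sh} reduced the estimation of $\cS_q(\cA;\cJ)$ to that of the
number $J_2(q;K)$ of solutions to
$$
\bar x_1+\bar x_2\equiv\bar x_3+\bar x_4\pmod q,\qquad
1\le x_i\le K,\quad \gcd(x_i,q)=1,
$$
and then applied a bound of Heath-Brown~\cite{HB1}. Here we improve that bound,
with no assumption on $q$.

\subsection{General notation}

We put $\|\cA\|_\sigma=(\sum_m|\alpha_m|^\sigma)^{1/\sigma}$. Besides the usual
symbol $\ll$, we write $U\lesssim V$ for $U\ll Vq^{o(1)}$. The letter $p$ denotes
a prime.

In the proofs, $\varepsilon>0$ is small and fixed, $q$ is large in terms of
$\varepsilon$, and implied constants may depend on $\varepsilon$. We set
$$
Z=q^{\varepsilon},\qquad T=K^3/q .
$$
All integers that occur, including numerators and denominators, are $q^{O(1)}$,
apart from $\Pi$ and the polynomial constructed in Lemma~\ref{lem:heavy}. A
nonzero integer of this size has $q^{o(1)}$ divisors and $O(1)$ prime factors
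exceeding $Z$.

\subsection{Previous results}

The Weil bound and orthogonality (see~\cite{SZ}) give, respectively,
\begin{equation}\label{eq:triv}
\cS_q(\cA;\cJ)\lesssim\|\cA\|_1Nq^{1/2},\qquad
\cS_q(\cA;\cJ)\ll\|\cA\|_2N^{1/2}q .
\end{equation}
The main theorem of~\cite{Sh} states that
\begin{equation}\label{eq:Sh}
\cS_q(\cA;\cJ)\lesssim(\|\cA\|_1\|\cA\|_2)^{1/2}
\bigl(N^{1/8}q+N^{1/2}q^{3/4}\bigr).
\end{equation}
For $N\le q^{2/5}$ this follows from the geometric mean of the two
bounds~\eqref{eq:triv}. For $N\ge q^{2/3}$ it corresponds to square-root
cancellation in the sum over $n$. In the critical case it saves $q^{1/16}$ over
the Weil bound.

If the weights are supported on an \emph{interval}, Kerr, Shparlinski, Wu and
Xi~\cite{KSWX} save $q^{1/8}$ in the critical case. For two intervals and two
sequences of weights, Blomer and Pascadi~\cite{BP} save $q^{1/32}$. Arbitrary
supports are treated for prime moduli in~\cite{BaSh,BkSh,KSWX,Xi}. These works
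reach ranges in which~\eqref{eq:Sh} is trivial, but they do not improve it in the
critical case. For prime $q=p$, Deligne's theorem in the form given
in~\cite{FKM} allows one to replace $N^{1/8}q$ in~\eqref{eq:Sh} by $Np^{5/8}$,
which is better for $N<p^{3/7}$.

As for $J_2(q;K)$, Heath-Brown's bound is recalled in Lemma~\ref{lem:HB}.
Related estimates are due to Cilleruelo and Garaev~\cite{CG} and to Bourgain and
Garaev~\cite{BG}. We know of no earlier improvement of Heath-Brown's bound at
$K=q^{1/2}$, either for general or for prime moduli.

\section{New results}

\subsection{Bounds on sums of Kloosterman sums}

\begin{theorem}\label{thm:S}
For every integer $q\ge2$ we have
\begin{equation}\label{eq:fourth}
\sum_{m\in\Z_q}\Bigl|\sum_{n\in\cJ}\cK_q(m,n)\Bigr|^4
\lesssim N^2q^3+N^{4/5}q^{19/5}+q^{21/5},
\end{equation}
and consequently
$$
\cS_q(\cA;\cJ)\lesssim(\|\cA\|_1\|\cA\|_2)^{1/2}
\bigl(N^{1/2}q^{3/4}+N^{1/5}q^{19/20}+q^{21/20}\bigr).
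$$
\end{theorem}

This improves~\eqref{eq:Sh} throughout the range $q^{2/5}<N<q^{2/3}$, that is,
wherever~\eqref{eq:Sh} neither follows from~\eqref{eq:triv} nor already gives
square-root cancellation. For prime moduli it also improves the bound from
Deligne's theorem when $N>p^{17/40}$.

For $N=q^{1/2}$ and bounded weights on an arbitrary set of size $M$, we obtain
$M^{3/4}q^{21/20+o(1)}$. This beats the Weil bound once $M>q^{1/5}$, whereas
\eqref{eq:Sh} needs $M>q^{1/4}$. For $M=q^{1/2}$ it is $q^{3/2-3/40+o(1)}$.

\subsection{Bounds on the energy of inverses}

\begin{theorem}\label{thm:J}
For every integer $q\ge2$ and $1\le K\le q$ we have
$$
J_2(q;K)\lesssim K^2+K^{16/5}q^{-2/5}+K^4q^{-4/5}.
$$
\end{theorem}

For $q^{1/3}\le K\le q^{1/2}$ this reads $K^2T^{2/5}$, in place of Heath-Brown's
$K^2T^{1/2}$. By the Cauchy inequality, it shows that the sums $\bar x+\bar y$
with $1\le x,y\le q^{1/2}$ occupy at least $q^{4/5-o(1)}$ residue classes, in
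place of $q^{3/4-o(1)}$.

Here is an outline of the proof when $q$ is prime and $K=q^{1/2}$. Suppose that
most values of $\lambda=\bar y-\bar x$ are taken $\Delta$ times. If $x-y=jv$ and
$d=x+y$, then
$$
d^2\bar v-j^2v\equiv4j\bar\lambda\pmod q.
$$
So the points $(v,d^2\bar v)$ lie on few lines of slope $j^2$, for each small
$j$. A box of side $K$ holds about $T$ of the points, and about $T/\Delta$ lines
of each slope. Take two slopes, and regard the lines as vertices and the points as
edges of a bipartite graph. Along every edge, a certain polynomial in the two
vertices equals the perfect square $d^2$. The square sieve shows that such a
graph on $n$ vertices has $\lesssim n^{5/3}$ edges. Thus
$T\lesssim(T/\Delta)^{5/3}$, which gives $\Delta\lesssim T^{2/5}$. Comparing
projections along different slopes is an idea from work on the arithmetic Kakeya
problem, see~\cite{KT}.

\section{Preliminaries}

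\subsection{Congruences with reciprocals}

The following is due to Heath-Brown~\cite[p.~368]{HB1}, see also
\cite[Lemma~3.1]{Sh}.

\begin{lemma}\label{lem:HB}
For $1\le K\le q$ we have $J_2(q;K)\lesssim K^{7/2}q^{-1/2}+K^2$.
\end{lemma}

For $K\le q/2$ let $\cX=\{x\in(K,2K]:\gcd(x,q)=1\}$ and
$$
r(\lambda)=\#\{(x,y)\in\cX^2:\ \bar y-\bar x\equiv\lambda\pmod q\}.
$$
If $g=\gcd(\lambda,q)$ and $q=gq_1$, then every pair counted by $r(\lambda)$
satisfies
\begin{equation}\label{eq:mu}
\gcd(x-y,q)=g,\qquad xy\equiv\mu\,\frac{x-y}{g}\pmod{q_1},
\end{equation}
where $\mu=\mu(\lambda)$ is the inverse of $\lambda/g$ modulo $q_1$. We also
need the pointwise estimate behind Lemma~\ref{lem:HB}. The argument is that
of~\cite{HB1,CG}.

\begin{lemma}\label{lem:point}
For $\lambda\not\equiv0\pmod q$ we have $r(\lambda)\lesssim1+T^{1/2}+gK^2/q$.
\end{lemma}

\begin{proof}
Let $U=\max\{1,(q_1/(gK))^{1/2}\}$. By Dirichlet's theorem,
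$a\mu\equiv b\pmod{q_1}$ for some $1\le a\le U$ and $|b|\le q_1/U$.
By~\eqref{eq:mu} we have $axy-b(x-y)/g=kq_1$ with
$$
k\ll UK^2/q_1+K/(gU)\ll T^{1/2}+K^2/q_1 .
$$
Then $(gax+b)(gay-b)=g^2akq_1-b^2$. If the right side is nonzero, the divisor
bound leaves $q^{o(1)}$ pairs for this $k$. If it is zero, one of $x,y$ is fixed,
and $\lambda$ determines the other.
\end{proof}

\subsection{Points on curves and in residue classes}

Binyamini, Cluckers and Novikov~\cite[Theorem~2]{BCN} prove that a plane curve of
degree $\ell$ which is irreducible over $\Q$ has
$O(\ell^2Y^{1/\ell}(\log Y)^{\kappa})$ integer points in $[-Y,Y]^2$, for $Y\ge2$.
Here $\kappa$ and the implied constant are absolute. For $\ell\ge2$ we have
$\ell^2Y^{1/\ell}\ll\ell Y^{1/2}\log Y+\ell^2$. Summing over irreducible factors
gives the following.

\begin{lemma}\label{lem:curve}
Let $f\in\Z[X_1,X_2]$ be nonzero of degree at most $D$, and let $Y\ge2$. Outside
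at most $D$ straight lines, $f$ has $\lesssim DY^{1/2}+D^2$ integer zeros in any
square of side $Y$.
\end{lemma}

The next lemma is a variant of the inverse sieve arguments of Helfgott and
Venkatesh~\cite{HV} and Walsh~\cite{Wa}.

\begin{lemma}\label{lem:heavy}
Let $P\ge Z^2$ and let $\cP$ be a set of $\gg P/\log P$ primes in $(P,2P]$. Let
$A\subset\Z^2$ be a set of at most $n$ points in a square of side $Y\ge 2$. Call
$\va\in A$ \emph{$p$-heavy} if more than $Z^3n/P^2$ points of $A$ are congruent
to $\va$ modulo $p$. Call it \emph{exceptional} if it is $p$-heavy for more than
a quarter of the primes $p\in\cP$. Then some nonzero $f\in\Z[X_1,X_2]$ of degree
at most $P/Z$ vanishes at all exceptional points.
\end{lemma}

\begin{proof}
We may assume $A\subset[0,Y]^2$. Put $D=\lfloor P/Z\rfloor$ and
$\Pi=\prod_{p\in\cP}p$, so that $\log\Pi\gg P$. There are at least $P^2/(2Z^2)$
monomials of degree at most $D$. Hence there are more than $\Pi^{P^2/Z^3}$
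polynomials of degree at most $D$ with integer coefficients in $[0,\Pi^{2/Z}]$.

For each $p$, the $p$-heavy points occupy at most $P^2/Z^3$ classes modulo $p$.
So two of our polynomials agree modulo $p$ at all $p$-heavy points, for all
$p\in\cP$. Let $f$ be their difference. If $\va$ is exceptional, then $f(\va)$
has a divisor of size at least $P^{\#\cP/4}\ge\Pi^{1/8}$. On the other hand,
$|f(\va)|\le(D+1)^2Y^D\Pi^{2/Z}=\Pi^{o(1)}$. Thus $f(\va)=0$.
\end{proof}

\subsection{Squares in bipartite graphs}

We start with a standard bilinear estimate.

\begin{lemma}\label{lem:char}
Let $m>1$ be odd and squarefree, let $\chi$ be the Jacobi symbol modulo $m$, and
let $\gcd(c,m)=1$. For any complex functions $a,b$ on $\Z_m^2$,
$$
\Bigl|\sum_{u,G,u',G'\in\Z_m}a(u,G)\,b(u',G')\,\chi(G+G'+cuu')\Bigr|
\le m\|a\|_2\|b\|_2 .
$$
\end{lemma}

\begin{proof}
Put $a_k(u)=\sum_Ga(u,G)\mathbf e_m(kG)$ and define $b_k$ in the same way.
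Expanding the primitive character $\chi$ by Gauss sums, we bound the left side by
$$
m^{-1/2}\sum_{k\in\Z_m^*}\Bigl|\sum_{u,u'}a_k(u)b_k(u')\mathbf e_m(kcuu')\Bigr|
\le\sum_{k\in\Z_m}\|a_k\|_2\|b_k\|_2 .
$$
The Cauchy inequality and Parseval's identity finish the proof.
\end{proof}

Let $\Gamma\subseteq\Z^2$ be a lattice of rank two, and let $c_1,c_2,c_3$ be
integers with $c_2\ne0$. For $\va=(u,G)$ and $\vb=(u',G')$ put
$$
Q(\va,\vb)=G+G'+c_1u^2+c_2uu'+c_3u'^2 .
$$
Let $\Lambda\ge1$. We call a bipartite graph with vertex sets $A,B\subset\Gamma$
and edge set $\cE\subseteq A\times B$ \emph{$\Lambda$-admissible} if
\begin{itemize}
\item $Q(\va,\vb)$ is a nonzero perfect square for every $(\va,\vb)\in\cE$;
\item no vertex has more than $\Lambda$ neighbours on one straight line.
\end{itemize}
The next proof uses Heath-Brown's square sieve~\cite{HB2}.

\begin{lemma}\label{lem:sieve}
Let $(A,B,\cE)$ be $\Lambda$-admissible with $\#A,\#B\le n$. Suppose that, in the
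coordinates given by some basis of $\Gamma$, each of $A$ and $B$ lies in a square
of side $Y\ge2$. Then
$$
\#\cE\lesssim n\Phi(n),\qquad\text{where}\quad
\Phi(n)=n^{2/3}+\Lambda n^{1/3}+Y^{1/2}.
$$
\end{lemma}

\begin{proof}
For real $n\ge1$, let $e(n)$ be the largest number of edges between subsets of
$A$ and $B$ having at most $n$ elements each. We rename two extremal subsets $A$
and $B$, and put
$$
P=\min\{n^{1/3},nY^{-1/2}\},\qquad n'=nZ^{-1/2}.
$$
Note that $n/P\le\Phi(n)$. If $P<Z^2$, then trivially
$e(n)\le n^2\le Z^2n\Phi(n)$. We show that otherwise
\begin{equation}\label{eq:rec}
e(n)/n\le6e(n')/n'+Z^3\Phi(n)q^{o(1)}.
\end{equation}
After $O(1)$ iterations this gives $e(n)\lesssim Z^3n\Phi(n)$, and the lemma
follows since $\varepsilon$ is arbitrary.

Let $\cP$ consist of the primes in $(P,2P]$ that do not divide
$2c_2\det\Gamma$. For these primes, congruence modulo $p$ has the same meaning in
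both coordinate systems. Apply Lemma~\ref{lem:heavy} to $A$ and to $B$, in the
coordinates of the given basis.

By Lemma~\ref{lem:curve}, the exceptional points of $A$ lie on at most $P$ lines,
apart from $\lesssim PY^{1/2}/Z+P^2/Z^2\ll n/Z$ further points. The points on the
lines meet at most $P\Lambda n\le\Lambda n^{4/3}$ edges. The further points
number at most $n'$. Splitting $B$ into sets of size at most $n'$, we see that
they meet at most $3(n/n')e(n')$ edges. The same bounds hold for the exceptional
points of $B$.

It remains to count edges with no exceptional endpoint. Let $A_p$ and $B_p$ be
the sets of points of $A$ and $B$ that are not $p$-heavy, and put
$$
w(\va,\vb)=\sum_{p\in\cP}\mathbf 1_{A_p}(\va)\mathbf 1_{B_p}(\vb)
\left(\frac{Q(\va,\vb)}{p}\right).
$$
On each remaining edge we have $w\ge\#\cP/2-O(1)\gg\#\cP$.

For distinct $p,p'\in\cP$, let $C_{p,p'}(A)$ be the number of ordered pairs of
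points of $A_p\cap A_{p'}$ that are congruent modulo $pp'$. Define $C_{p,p'}(B)$
in the same way. The maps $(u,G)\mapsto(u,G+c_iu^2)$ permute $\Z_{pp'}^2$, so
Lemma~\ref{lem:char} gives
$$
\sum_{\va\in A}\sum_{\vb\in B}w(\va,\vb)^2
\le n^2\#\cP+4P^2\sum_{p\ne p'}\bigl(C_{p,p'}(A)C_{p,p'}(B)\bigr)^{1/2}.
$$
A point of $A_p$ is congruent modulo $p$ to at most $Z^3n/P^2$ points of $A$, and
two distinct points are congruent modulo $O(1)$ primes $p'\in\cP$. Therefore
$$
\sum_{p\ne p'}C_{p,p'}(A)\ll n(\#\cP)^2+Z^3n^2P^{-2}\#\cP,
$$
and likewise for $B$. So the number of remaining edges is
$$
\ll Z^3n^2/\#\cP+P^2n\lesssim Z^3n\Phi(n).
$$
This proves~\eqref{eq:rec}.
\end{proof}

\begin{lemma}\label{lem:box}
Let $(A,B,\cE)$ be $\Lambda$-admissible with $\#A,\#B\le n$. Suppose that
$\va+\vb\in[-V,V]\times[-H,H]$ for every edge, where $V,H\ge1$, and put
$\Theta=VH/\det\Gamma$. Then
$$
\#\cE\lesssim n\bigl(n^{2/3}+\Lambda n^{1/3}+(\Lambda\Theta)^{1/3}\bigr).
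$$
\end{lemma}

\begin{proof}
Rescale the box to a square and take a reduced basis of $\Gamma$. In this basis,
the lattice points of the box have coordinates bounded by some $Y_1\ge Y_2>0$
with $Y_1Y_2\ll\Theta$. The neighbours of a vertex then lie on at most $2Y_2+1$
lines, so $\#\cE\le n\Lambda(2Y_2+1)$. This suffices if
$Y_2\le(\Theta/\Lambda^2)^{1/3}$.

Otherwise $Y_1\ll(\Lambda\Theta)^{2/3}$. Tile the coordinate plane by squares of
side $Y=\max\{2,Y_1\}$. The vertices in one tile have all their neighbours in
$O(1)$ tiles. Apply Lemma~\ref{lem:sieve} to each pair of tiles joined by an
edge, and sum.
\end{proof}

\subsection{An incidence bound}\label{sec:inc}

In this subsection $q=gq_1$, $q^{1/3}\le K\le q/2$, $1\le J\le K/g$ and
$0\le z<q_1$ with $z\in\Z$. We fix a constant $C\ge1$ and put
$$
V=\frac{K}{gJ},\qquad W=\lceil C^2gJK\rceil,\qquad L=\lceil K^2/q_1\rceil .
$$
A \emph{point} is a triple of integers $(v,d,\zeta)$ with
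\begin{gather*}
1\le v\le V,\qquad \gcd(v,q_1)=1,\qquad 2K<d\le4K,\qquad 1\le\zeta\le W,\\
d^2\equiv v(z+\zeta)\pmod{q_1}.
\end{gather*}
A \emph{fibre} is a pair of integers $(j,b)$ with $1\le j\le CJ$, $|b|\le W$ and
$\gcd(z+b,q_1)\le4$. We call $j$ its \emph{slope}. A point lies on this fibre if
$$
\zeta-g^2j^2v=b.
$$

The \emph{image} of a point is $(v,F)$, where $F=d^2-v\zeta$. It belongs to the
lattice
$$
\Gamma_z=\{(v,F)\in\Z^2:\ F\equiv zv\pmod{q_1}\},
$$
and to a box $[-V,V]\times[-H,H]$ with $H\asymp K^2$. Note that
$VH/\det\Gamma_z\asymp T/J$. On a fibre we have
\begin{equation}\label{eq:fibre}
d^2=F+bv+(gjv)^2,
\end{equation}
so distinct points of one fibre have distinct images.

\begin{lemma}\label{lem:line}
On a given fibre, the number of points whose images lie on a given straight line
is $\lesssim L^{1/2}$. It is $\lesssim1$ unless $v$ is constant on the line.
\end{lemma}

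\begin{proof}
If $v$ is constant, then so are $\zeta$ and $d^2\bmod q_1$. Any two values
$d,d_0$ then satisfy $d\equiv\pm d_0$ modulo some divisor of $q_1$ which is at
least $q_1^{1/2}$. This leaves $\lesssim1+Kq_1^{-1/2}\ll L^{1/2}$ values.

Otherwise, we may assume that the line passes through two images. On it,
\eqref{eq:fibre} becomes $d^2=(gjv+\tau)^2+\sigma$ with fixed rationals
$\tau,\sigma$. If $\sigma\ne0$, we factor the difference of squares and use the
divisor bound.

If $\sigma=0$, then $\tau\in\Z$, and the congruence defining a point becomes
$$
\tau(\tau+2gjv)\equiv(z+b)v\pmod{q_1}.
$$
Since $v$ is a unit, $\gcd(\tau,q_1)\le\gcd(z+b,q_1)\le4$. Writing the congruence
as $(z+b-2gj\tau)v\equiv\tau^2$, we see that the coefficient of $v$ has greatest
common divisor $\gcd(\tau^2,q_1)\le16$ with $q_1$. As $V\le q_1$, there are at
most $16$ values of $v$.
\end{proof}

\begin{lemma}\label{lem:points}
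If the images do not all lie on one line through the origin, then the number of
points is $\lesssim gT$.
\end{lemma}

\begin{proof}
The box contains two independent vectors of $\Gamma_z$, so it contains $O(T/J)$
lattice points.

For a given image $(v,F)$, we have $d^2\equiv F\pmod v$ and $F<d^2\le F+vW$. As
$d>2K$, this confines $d$ to an interval of length $O(gJv)$. The congruence has
$\lesssim k$ solutions modulo $v$, where $k^2$ is the largest square dividing
$\gcd(v,F)$. So $(v,F)$ is the image of $\lesssim gJk$ points.

Since $\gcd(k,q_1)=1$, we have $(v,F)\in k^2\Gamma_z$. Counting along each ray
from the origin, we see that the box contains $O(T/(Jk^2))$ nonzero vectors of
$k^2\Gamma_z$. Summing over $k\le V^{1/2}$ gives the result.
\end{proof}

\begin{lemma}\label{lem:two}
Let $j\ne j'$, $\kappa=g^2(j'^2-j^2)$ and $0\le b_0<|\kappa|$. Consider $\nu$
fibres, each of slope $j$ or $j'$ and each with $b\equiv b_0\pmod\kappa$. The
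number of points lying on two of them is
$$
\lesssim L^{2/3}\nu^{5/3}+\Xi\nu,\qquad\text{where}\quad
\Xi=L+L^{1/6}(T/J)^{1/3}.
$$
\end{lemma}

\begin{proof}
Put $c=g^2j^2$ and $c'=g^2j'^2$. Write the fibres as $(j,b_0+\kappa u)$ and
$(j',b_0-\kappa u')$. A point on both has $v=u+u'$ and $\zeta=b_0+c'u+cu'$.
Hence
$$
d^2=(F+b_0v)+c'u^2+(c+c')uu'+cu'^2 .
$$
The vector $(v,F+b_0v)$ lies in $\Gamma=\Gamma_{z+b_0}$, and $F+b_0v\ll K^2$.

For each of the $L$ vectors $\va=(u,G)\in\Gamma$ with $0\le G<Lq_1$, join $\va$
by an edge to
$$
\vb=(v,F+b_0v)-\va=(u',G')\in\Gamma .
$$
Do this for every point being counted. Distinct points give distinct edges. Since
$G'\ll Lq_1$, the graph has $O(L\nu)$ vertices.

Along each edge we have $Q(\va,\vb)=d^2$, where $(c_1,c_2,c_3)=(c',c+c',c)$. The
neighbours of a vertex are obtained from images of points on one fibre by an
invertible affine map. So by Lemma~\ref{lem:line} the graph is
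$\Lambda$-admissible with $\Lambda\lesssim L^{1/2}$.

We apply Lemma~\ref{lem:box} with $\Theta\asymp T/J$ and divide by $L$. The
number of points is therefore
$$
\lesssim\nu\bigl((L\nu)^{2/3}+L^{1/2}(L\nu)^{1/3}+L^{1/6}(T/J)^{1/3}\bigr).
$$
Finally, $L^{1/2}(L\nu)^{1/3}\le L+(L\nu)^{2/3}$.
\end{proof}

\begin{lemma}\label{lem:inc}
Let $n$ be the number of points, let $\cF$ be any set of fibres, and let $I$ be
the number of incidences between the points and the fibres of $\cF$. Then
$$
I\lesssim n+\cR\,\#\cF,\qquad\text{where}\quad
\cR=(gLT)^{2/5}+JL+J^{2/3}L^{1/6}T^{1/3}.
$$
\end{lemma}

\begin{proof}
If all images lie on one line through the origin, then $I\lesssim\#\cF$ by
Lemma~\ref{lem:line}. So by Lemma~\ref{lem:points} we may assume $n\lesssim gT$.
We may also assume $I>0$, and we put $\rho=I/(2\#\cF)$.

Let $n_j$ be the number of fibres of slope $j$ in $\cF$, and let $I_j\le n$ be
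the number of points on them. The slopes with $I_j<\rho n_j$ carry at most half
of the incidences. By dyadic pigeonholing among the others, we find $U\ge1$ and a
set of $k\le CJ$ slopes such that
$$
U\le I_j<2U,\qquad n_j\le n_*=2U/\rho,\qquad I\lesssim kU .
$$
If $kU\le2n$, we are done. Otherwise $\delta=U/n$ satisfies $2/k<\delta\le1$.

Let $e$ be the number of triples consisting of a point and an ordered pair of
distinct fibres of $\cF$ through it, both with chosen slopes. The Cauchy
inequality gives
$$
e\ge\frac1n\Bigl(\sum_jI_j\Bigr)^2-\sum_jI_j\ge\frac{(kU)^2}{2n}.
$$

Fibres $(j,b)$ and $(j',b')$ through one point have
$b\equiv b'\pmod{g^2(j'^2-j^2)}$. For distinct chosen slopes $j,j'$ and a class
$b_0$ to this modulus, let $\nu=\nu(j,j',b_0)$ be the number of fibres of $\cF$
of slope $j$ or $j'$ in the class $b_0$. Summing over $j,j',b_0$, we have
$$
\sum\nu\le2k^2n_*,\qquad \sum\nu^2\lesssim k^2n_*+kn_*^2 .
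$$
The second bound holds because two distinct fibres of slope $j$ lie in the same
class for only $q^{o(1)}$ values of $j'$, by the divisor bound. H\"older's
inequality gives $\sum\nu^{5/3}\lesssim k^2n_*(1+n_*/k)^{2/3}$. Hence, by
Lemma~\ref{lem:two},
$$
e\lesssim k^2n_*\bigl((Ln_*/k)^{2/3}+\Xi\bigr).
$$

We compare the two bounds on $e$ and use $n_*/k\le\delta^2n/\rho$. This gives
$$
\rho\delta\lesssim(L\delta^2n/\rho)^{2/3}+\Xi .
$$
So either $\rho^5\lesssim\delta L^2n^2\lesssim(gLT)^2$, or
$\rho\lesssim\Xi/\delta\ll J\Xi$. In both cases $\rho\lesssim\cR$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:J}}

Put $f(m)=\sum_{x\in\cX}\eq(m\bar x)$ and
$$
E=\sum_{\lambda\in\Z_q}r(\lambda)^2=\frac1q\sum_{m\in\Z_q}|f(m)|^4 .
$$
By dyadic subdivision and Minkowski's inequality, it is enough to prove the
stated bound for $E$. Lemma~\ref{lem:HB} does this unless
$q^{1/3}\le K\le q^{3/5}$, which we now assume. In this range
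\begin{equation}\label{eq:range}
L_0=1+K^2/q\ll T^{2/5}.
\end{equation}
Put $R=E/K^2$ and $R_0=(L_0T)^{2/5}$. Since
$K^2R_0\ll K^{16/5}q^{-2/5}+K^4q^{-4/5}$, it suffices to derive a contradiction
from the assumption
\begin{equation}\label{eq:ass}
R\ge Z^3R_0 .
\end{equation}

\emph{Step 1: making $x-y$ factorable.} Let $h\ge0$ be the largest integer with
$Z^h\le T^{1/10}$, so that $h=O(1)$. Let $j=p_1\cdots p_h$, where the $p_i$ are
primes in $(Z,2Z]$ not dividing $q$. Split $f(m)$ according to $x\bmod j$, and
apply the Cauchy inequality to one factor $|f(m)|^2$ of $|f(m)|^4$. This gives
$$
E\le j\sum_{\substack{x,y\in\cX\\ x\equiv y\ (\mathrm{mod}\ j)}}r(\bar y-\bar x).
$$
The terms with $x=y$ contribute $O(jK^2)=o(E)$ to the right side,
by~\eqref{eq:ass}. So the sum over $x>y$ is $\gg E/j$.

Now sum over all choices of $(p_1,\dots,p_h)$. The sum of $1/j$ is
$\gg(\log q)^{-h}$, and each pair $x>y$ is counted $O(1)$ times. By pigeonholing,
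we find a divisor $g$ of $q$, a number $\Delta\ge1$ and a set $\cG$ of pairs
$x>y$ in $\cX^2$ with
\begin{equation}\label{eq:G}
\#\cG\gtrsim E/\Delta,
\end{equation}
such that for every $(x,y)\in\cG$:
\begin{itemize}
\item $\gcd(x-y,q)=g$ and $\Delta\le r(\bar y-\bar x)<2\Delta$;
\item $x-y$ is divisible by some product $p_1\cdots p_h$ as above.
\end{itemize}
Let $\cD$ be the set of residues $\bar y-\bar x$ with $(x,y)\in\cG$. Then
$\#\cD\le E/\Delta^2$.

\emph{Step 2: the choice of $J$.} Since $\#\cG\ll K^2/g$, we get
$\Delta\gtrsim gR$ from~\eqref{eq:G}. By~\eqref{eq:range} and~\eqref{eq:ass},
this implies $\Delta\gtrsim Z^3gK^2/q$. So Lemma~\ref{lem:point} gives
$\Delta\lesssim T^{1/2}$.

Let $J=Z^i$, where the integer $i$ is defined by
\begin{equation}\label{eq:J}
Z\frac{\Delta}{gR}\le J<Z^2\frac{\Delta}{gR}.
\end{equation}
The bounds on $\Delta$ and~\eqref{eq:ass} show that $1<J\le T^{1/10}$. Hence
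$1\le i\le h$.

We use the notation of Section~\ref{sec:inc} with $q_1=q/g$ and $C=2^h$. Keeping
only $i$ of the $h$ primes, we can write, for each $(x,y)\in\cG$,
$$
x-y=gjv,\qquad J<j\le CJ,\qquad 1\le v\le V,
$$
with $\gcd(j,q)=\gcd(v,q_1)=1$. In particular $J\le K/g$. Put $d=x+y$. Since
$4xy=d^2-g^2j^2v^2$, the congruence~\eqref{eq:mu} gives
\begin{equation}\label{eq:key}
d^2\bar v-g^2j^2v\equiv4j\mu(\bar y-\bar x)\pmod{q_1},
\end{equation}
where $\bar v$ is the inverse of $v$ modulo $q_1$.

\emph{Step 3: counting incidences.} For $0\le z<q_1$, let $\cF(z)$ be the set of
pairs $(j,b)$ with $1\le j\le CJ$, $\gcd(j,q)=1$, $|b|\le W$ and
$$
z+b\equiv4j\mu(\lambda)\pmod{q_1}\quad\text{for some }\lambda\in\cD .
$$
These pairs are fibres, because $j$ and $\mu(\lambda)$ are units modulo $q_1$.
Let $n(z)$ be the number of points, and let $I(z)$ be the number of their
incidences with $\cF(z)$.

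A triple $(v,d,\zeta)$ is a point for at most one $z$, and a triple
$(j,b,\lambda)$ determines $z$. Hence
$$
\sum_zn(z)\ll WVK,\qquad \sum_z\#\cF(z)\ll WJ\,\#\cD .
$$
Given $(x,y)\in\cG$ and $1\le\zeta\le W$, take $z\equiv d^2\bar v-\zeta\pmod{q_1}$
and $b=\zeta-g^2j^2v$. Then $|b|\le W$, and by~\eqref{eq:key} the point
$(v,d,\zeta)$ lies on the fibre $(j,b)\in\cF(z)$. Since $j,v,d$ determine $x,y$,
we obtain $\sum_zI(z)\ge W\#\cG$.

Summing the bound of Lemma~\ref{lem:inc} over $z$ and using~\eqref{eq:G}, we find
$$
\frac{E}{\Delta}\lesssim\frac{K^2}{gJ}+\cR J\frac{E}{\Delta^2}.
$$
By~\eqref{eq:J}, the first term on the right is at most $E/(Z\Delta)$ and may be
dropped. So $\Delta\lesssim\cR J$, and~\eqref{eq:J} gives $gR\lesssim Z^2\cR$.

Finally, $L\le gL_0$ and $J\le T^{1/10}$, so by~\eqref{eq:range}
$$
\cR\le g\bigl((L_0T)^{2/5}+L_0T^{1/10}+L_0^{1/6}T^{2/5}\bigr)\ll gR_0 .
$$
Thus $R\lesssim Z^2R_0$, which contradicts~\eqref{eq:ass}. \qed

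\subsection{Proof of Theorem~\ref{thm:S}}

This deduction follows~\cite{Sh}. Representing the units by integers
$x\in(-q/2,q/2]$, we have
$$
\sum_{n\in\cJ}\cK_q(m,n)=\sum_{x}\gamma_x\eq(m\bar x),\qquad
\gamma_x=\sum_{n\in\cJ}\eq(nx)\ll\min\{N,q/|x|\}.
$$
Split the range of $x$ by sign, and then into $|x|\le q/N$ and dyadic intervals
beyond. This gives $O(\log q)$ pieces. On each of them, $|x|\le K$ and
$\gamma_x\ll q/K$ for some $K\in[q/N,q]$. By orthogonality and
Theorem~\ref{thm:J}, the fourth moment over $m\in\Z_q$ of such a piece is
$$
\ll q(q/K)^4J_2(q;K)\lesssim q^5K^{-2}+q^{23/5}K^{-4/5}+q^{21/5}.
$$
Since $K\ge q/N$, Minkowski's inequality gives~\eqref{eq:fourth}. The bound on
$\cS_q(\cA;\cJ)$ follows from H\"older's inequality, because
$\|\cA\|_{4/3}\le(\|\cA\|_1\|\cA\|_2)^{1/2}$. \qed

\section{Comments and further applications}

The expected bound is $J_2(q;K)\lesssim K^2+K^4/q$. It would replace $N^{1/8}q$
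by $q$ in~\eqref{eq:Sh}, and give a saving of $q^{1/8}$ in the critical case. We
have not proved it: at $K=q^{1/2}$, Theorem~\ref{thm:J} exceeds it by a factor
$K^{2/5}$.

The exponent $2/5$ comes from the exponent $5/3$ in Lemma~\ref{lem:sieve}. That
lemma is sharp for $A=B=\{1,\dots,\ell\}\times\{1,\dots,\ell^2\}$ and
$Q=G+G'+uu'$, where $n=\ell^3$, $\Lambda\asymp\ell$ and there are $\gg\ell^5$
edges. We do not know whether it can be improved when $\Lambda=q^{o(1)}$. For the
related problem of counting fractions with square denominators in a short
interval, Baier, Corrigan, Lynch and Zhao~\cite{BCLZ} have recently lowered the
corresponding exponent from $1/2$ to $3/8$. We do not use their result, and we do
not know an analogue of it for $r(\lambda)$.

The proof of Theorem~\ref{thm:S} uses only the size of $\gamma_x$. The theorem
therefore holds for all twisted sums $\sum_{x\in\Z_q^*}\xi(x)\eq(mx+n\bar x)$ with
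$|\xi(x)|\le1$, and in particular for Sali\'e sums.

\end{document}
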